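# Geometry of the Gibbs measure for characteristic polynomials of Wigner matrices and β-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random probability measure whose density is the $\gamma$-th power of the modulus of a normalized characteristic polynomial, in the bulk of the spectrum. The zeros come from a real or complex Wigner matrix, or from a one-cut $\beta$-ensemble with any $\beta>0$. First, for $\gamma\ge\gamma_c=\sqrt{2\beta}$, we show that the two-overlap distribution converges to $(\gamma_c/\gamma)\delta_0+(1-\gamma_c/\gamma)\delta_1$. Second, we prove the extended Ghirlanda–Guerra identities. Consequently, throughout the frozen phase $\gamma>\gamma_c$, the measure splits into clusters of width $N^{-1+o(1)}$ whose masses are asymptotically Poisson–Dirichlet. The proof carries the Bovier–Kurkova technique, in the form used by Ouimet (2017), over to fields that are not Gaussian and have no independent increments.

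## 1. The model

We consider two families of random points $\lambda_1,\dots,\lambda_N\in\mathbb R$.

**Definition 1.1 (Wigner matrices).** The $\lambda_j$ are the eigenvalues of an $N\times N$ matrix $H$ that is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). The entries on and above the diagonal are independent and centered.

- The variables $\sqrt N H_{ij}$, $i<j$, share one law, of variance $1$. If $\beta=2$, their real and imaginary parts are independent, of variance $1/2$.
- The variables $\sqrt N H_{ii}$ share one law, of positive variance.
- Neither law depends on $N$, and $\mathbb P(|\sqrt N H_{ij}|>t)\le c^{-1}e^{-t^c}$ for some $c>0$.

For this model, put $V(x)=x^2/2$ and $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$.

**Definition 1.2 ($\beta$-ensembles).** For $\beta>0$, the $\lambda_j$ have joint density proportional to
$$\prod_{j<l}|\lambda_j-\lambda_l|^\beta\, e^{-\frac{\beta N}2\sum_jV(\lambda_j)}.$$
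The potential satisfies assumptions (A1), (A2)(ii), (A3) and (A4) of Bourgade, Lopatto and Zeitouni (2025). Thus $V$ is real-analytic and grows regularly, at least linearly. After an affine change of variables, its equilibrium density is $\rho(x)=\pi^{-1}r(x)\sqrt{(4-x^2)_+}$, with $r$ analytic and positive on $[-2,2]$, and the effective potential is minimal only on $[-2,2]$. The choice $V(x)=x^2/2$ is allowed.

In both cases, the field of interest is
$$X(z):=\sum_{j=1}^N\log|z-\lambda_j|-N\int\log|z-y|\,\rho(y)\,dy .$$
For scales $0<a<b$ and $x\in\mathbb R$, define
$$X_a(x):=X(x+iN^{-a}),\qquad Y_{a,b}(x):=X_b(x)-X_a(x).$$
The field $X_a$ is a harmonic average of $X$ over distances of order $N^{-a}$. It takes the place of the conditional expectations that define the scales of the Gaussian free field (GFF). Scale $1$ corresponds to the spacing between the zeros.

## 2. Motivation for the Gibbs measure

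Carpentier and Le Doussal (2001) predicted that log-correlated landscapes freeze at low temperature, with one step of replica symmetry breaking. Fyodorov, Hiary and Keating (2012) brought the freezing scenario to characteristic polynomials, and Fyodorov and Simm (2016) developed it for the GUE. The scenario predicts Poisson–Dirichlet weights for the frozen Gibbs measure. Results of this type are known in the following settings:

- Gaussian fields, see Arguin and Zindy (2014, 2015), Biskup and Louidor (2018), Ouimet (2017), and Ganguly and Nam (2023);
- a randomized zeta function, and the zeta function on expanding intervals near the critical line, see Ouimet (2018, 2026);
- the circular $\beta$-ensemble, whose extremal landscape was described by Paquette and Zeitouni (2022) using independent Verblunsky coefficients.

For the models of Section 1, the available results concern other questions:

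- the first order of the maximum, see Lambert and Paquette (2019) and Bourgade, Lopatto and Zeitouni (2025);
- its second order for tridiagonal models, see Augeri and Zeitouni (2025);
- subcritical multiplicative chaos for invariant ensembles, see Berestycki, Webb and Wong (2018) and Claeys, Fahs, Lambert and Webb (2021).

Recent work reaches subcritical and critical chaos for non-Hermitian matrices (Cipolloni and Landon, 2026; Cai, Fang and Guo, 2026). To our knowledge, the frozen Gibbs measure has not been determined for any model of Section 1, the GUE included.

Our starting point is the method of Bovier and Kurkova (2004), as adapted by Arguin and Zindy (2014) and Ouimet (2017). One perturbs the field on a window of scales. The perturbed free energy shows that the increment over that window concentrates under the Gibbs measure. Gaussian integration by parts then converts this into exact identities for the overlaps. Only first-order estimates are needed.

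Two obstacles arise here. First, the Gibbs weights depend on individual eigenvalues, at a scale where the field is far from Gaussian. We prove an integration by parts formula for mesoscopic increments against such microscopic observables. It contains an extra term that translates the spectrum, and this term is removed by a second integration by parts, in space. Second, local laws for Wigner matrices are too weak to control the last scales at the level of large deviations. We obtain this control by combining the same formula with the exact second moment of the determinant.

## 3. Structure of the paper

**Sections 4 and 5** fix the notation and state the results taken from the literature.

**Section 6** states the new results.

- Theorem 6.1 gives the free energy and the concentration of the increments. It uses Proposition 8.1 (integration by parts), Lemmas B.1 and B.2, and the first order of the maximum.
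- Theorem 6.2 gives the two-overlap distribution, and Theorem 6.3 gives the Ghirlanda–Guerra identities. Both follow from Proposition 8.5, which combines Proposition 8.1 with Theorem 6.1.

**Section 7** deduces the Poisson–Dirichlet law.

**Section 8** contains the main proofs.

**Appendix A** proves Proposition 8.1, and **Appendix B** proves two lemmas that are used only in Lemma 8.2.

## 4. Some notations

Fix $\kappa\in(0,2)$, and let $I:=[-2+\kappa,2-\kappa]$ and $I^+:=[-2+\frac\kappa2,2-\frac\kappa2]$. Set
$$L:=\log N,\qquad \gamma_c:=\sqrt{2\beta},\qquad \mu:=\sqrt{2/\beta},$$
so that $\gamma_c=\beta\mu$ and $\gamma_c\mu=2$.

An event holds *with high probability* (w.h.p.) if its probability tends to $1$. It holds *with overwhelming probability* (w.o.p.) if its probability is $1-O(N^{-D})$ for every $D$. We write $A\prec B$ if, for each $\varepsilon>0$, $|A|\le N^\varepsilon B$ w.o.p., simultaneously in the spectral parameters involved. The exponent $D$ is always arbitrary, and constants may depend on every fixed parameter.

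Let
$$S(z):=\frac1N\sum_j\frac1{\lambda_j-z},\qquad m(z):=\int\frac{\rho(y)\,dy}{y-z},\qquad \Delta(y):=\#\{j:\lambda_j\le y\}-N\int_{-\infty}^y\rho .$$
For $z=x+i\eta$ with $\eta>0$,
$$\partial_\eta X=N\,\mathrm{Im}(S-m),\qquad \partial_xX=-N\,\mathrm{Re}(S-m),\qquad N(S-m)=\int\frac{\Delta(y)\,dy}{(y-z)^2}.\tag{4.1}$$
Hence
$$|\nabla X(z)|\le\min\{2N,\ \pi\|\Delta\|_\infty\}/\eta .\tag{4.2}$$
Also $\mathrm{Im}\,m\le C_0:=\pi\|\rho\|_\infty$, so
$$\eta\mapsto X(x+i\eta)+C_0N\eta\quad\text{is non-decreasing on }[0,\infty).\tag{4.3}$$

## 5. Previous results

**Theorem 5.1 (Rigidity).** *W.o.p., all the $\lambda_j$ lie in $[-3,3]$. Moreover $\|\Delta\|_\infty\prec1$, and for $\beta$-ensembles $\|\Delta\|_\infty\le L^2$ w.o.p.*

See Erdős, Yau and Yin (2012), and Corollaries 1.5 and 1.6 of Bourgade, Mody and Pain (2022).

**Theorem 5.2 (Local laws).** *Let $z=x+i\eta$ with $x\in I^+$.*

*(i) For a Wigner matrix, let $G(z):=(H-z)^{-1}$. For $c>0$, uniformly in deterministic unit vectors $u,v$ and in $N^{-1+c}\le\eta\le1$,*
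$$\langle u,G(z)v\rangle-m(z)\langle u,v\rangle\prec(N\eta)^{-1/2}.$$

*(ii) For a $\beta$-ensemble, there are $C,\tilde\eta>0$ such that $\|N(S-m)(z)\|_{L^p(\mathbb P)}\le C(\sqrt p/\eta+p)$ for all $p\ge1$ and $0<\eta\le\tilde\eta$. Moreover, $X(i\tilde\eta)$ is tight.*

Part (i) is due to Bloemendal, Erdős, Knowles, Yau and Yin (2014). The Wigner results are stated there and in Erdős, Yau and Yin (2012) for variances with row sums $1$. Rescaling $H$ by $1+O(1/N)$ gives our normalization. In part (ii), the moment bound is Theorem 1.1 of Bourgade, Mody and Pain (2022). The tightness follows from the central limit theorem for analytic linear statistics (Johansson, 1998; Borot and Guionnet, 2013).

**Theorem 5.3 (Bourgade, Lopatto and Zeitouni, 2025, Theorems 1.2 and 1.9).** *For every $\kappa'\in(0,2)$, $L^{-1}\sup_{|x|<2-\kappa'}X(x)\to\mu$ in probability.*

## 6. New results

Throughout, the points follow Definition 1.1 or 1.2, $\gamma\ge\gamma_c$ is fixed, and $\zeta:=\gamma_c/\gamma$. The *Gibbs measure* on $I$ is
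$$\mathcal G(dx):=\frac{e^{\gamma X(x)}}{Z}\,dx,\qquad Z:=\int_Ie^{\gamma X(x)}dx .$$

**Theorem 6.1 (Free energy and increments).** *We have $L^{-1}\log Z\to\gamma\mu-1$ in probability. For $0<a<b<1$ and $\varepsilon>0$,*
$$\mathbb E\,\mathcal G\big(|Y_{a,b}(x)/L-(b-a)\mu|>\varepsilon\big)\longrightarrow0 .$$

The *overlap* of two points is
$$q(x,y):=\min\Big\{1,\ \frac1L\log_+\frac1{|x-y|}\Big\}.$$
For independent samples $x^1,x^2,\dots$ from $\mathcal G$, called replicas, write $q_{l,l'}:=q(x^l,x^{l'})$.

**Theorem 6.2 (Limiting two-overlap distribution).** *For every $r\in(0,1)$,*
$$\lim_{N\to\infty}\mathbb E\,\mathcal G^{\times2}(q_{1,2}\le r)=\frac{\gamma_c}{\gamma}.$$
*Equivalently, the law of $q_{1,2}$ converges weakly to $\zeta\delta_0+(1-\zeta)\delta_1$.*

**Theorem 6.3 (Extended Ghirlanda–Guerra identities).** *Let $s\ge1$, let $g$ be continuous on $[0,1]$, and let $h$ be a continuous function of $(q_{l,l'})_{l,l'\le s}$. Then*
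$$\mathbb E\mathcal G^{\times(s+1)}[g(q_{1,s+1})h]-\frac1s\,\mathbb E\mathcal G^{\times2}[g(q_{1,2})]\;\mathbb E\mathcal G^{\times s}[h]-\frac1s\sum_{l=2}^s\mathbb E\mathcal G^{\times s}[g(q_{1,l})h]\longrightarrow0 .$$

**Remark 6.1.** No auxiliary perturbation is added to the model, and no value of $\gamma\ge\gamma_c$ is excluded. The matrix entries may be discrete, and no moment matching is assumed.

**Remark 6.2.** We do not identify the positions of the clusters, their shape below the scale $N^{-1+o(1)}$, or the law of $Z$.

## 7. Consequences of Theorems 6.2 and 6.3

For $\zeta\in(0,1)$, let $z_1>z_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $z^{-1-\zeta}dz$. The law of $(z_j/\sum_lz_l)_{j\ge1}$ is the Poisson–Dirichlet law $\mathrm{PD}(\zeta)$. These are the weights of a Ruelle probability cascade with one level.

**Corollary 7.1 (Poisson–Dirichlet statistics).** *Let $\gamma>\gamma_c$ and $a\in(0,1)$. Divide $I$ into $\lceil N^a\rceil$ cells of equal length. Let $w_1\ge w_2\ge\cdots$ be their $\mathcal G$-masses, completed by zeros. Then $(w_j)_{j\ge1}$ converges in law in $\ell^1$ to $\mathrm{PD}(\gamma_c/\gamma)$. In particular, $\mathbb P(w_2/w_1\le t)\to t^{\gamma_c/\gamma}$ for $t\in[0,1]$.*

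*Proof.* Let $\Pi_s$ be the partition of $\{1,\dots,s\}$ that groups the replicas lying in a common cell.

By Theorem 6.2, two replicas in a common cell have overlap $1-o(1)$ in probability. Conversely, if $q_{1,2}>1/2$, then $q_{1,2}>(1+a)/2$ outside an event of vanishing probability. The two replicas then share a cell, unless $x^1$ is within $N^{-(1+a)/2}$ of the endpoint of a cell. The set of such points has length $O(N^{-(1-a)/2})$, so its mass vanishes by Lemma 8.4(i). Thus sharing a cell and having overlap above $1/2$ are asymptotically the same event.

Theorem 6.3 and the symmetry between replicas now give, for each partition $\pi$ of $\{1,\dots,s\}$ and each block $B$ of $\pi$,
$$\mathbb E\mathcal G^{\times(s+1)}(\Pi_s=\pi,\ s+1\text{ joins }B)=\frac{|B|-\zeta}s\,\mathbb E\mathcal G^{\times s}(\Pi_s=\pi)+o(1).$$
By induction, $\Pi_s$ converges in law to the Chinese restaurant partition with parameters $(\zeta,0)$. The ranked frequencies of that partition have law $\mathrm{PD}(\zeta)$ (Pitman, 2006, Chapter 3).

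The joint moments of the sums $\sum_jw_j^k$, $k\ge2$, are probabilities of events for some $\Pi_s$, so they converge. These sums are continuous and separate points on the compact space of ranked non-negative sequences with sum at most $1$. Hence $(w_j)$ converges in law in the product topology. The limit has sum $1$, so the convergence holds in $\ell^1$. The last assertion is the law of $z_2/z_1$. ∎

## 8. Proofs of the main results

We first state the substitute for Gaussian integration by parts. Fix $0<a<b\le b'<1$ and $0<\delta\le a/10$. Let $\mathcal D:=\mathcal D_0\cup\mathcal D_1$, where
$$\mathcal D_0:=I^++i[N^{-1-\delta},N^{-1}],\qquad \mathcal D_1:=I^++i[N^{-b'},1].$$
Let $\psi$ be a real $C^3$ function on $C(\mathcal D)$, equipped with the supremum norm. We call $\Psi=\psi(X)$ *admissible*, with *majorant* $\Psi^\sharp=\psi^\sharp(X)$, if for some constant $C$:

1. $|\psi|+\|\psi'\|\le\psi^\sharp$ and $\|\psi''\|+\|\psi'''\|\le L^C\psi^\sharp$;
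2. $\psi^\sharp(f+g)\le C\psi^\sharp(f)$ whenever $\|g\|_\infty\le1/L$;
3. $\psi^\sharp(X)\le N^C$ for every configuration of points.

The derivative $\psi'(X)$ is a signed measure on $\mathcal D$, denoted by $\nabla\Psi$. Points of $\mathcal D$ are written $w=y+i\eta_w$.

**Proposition 8.1.** *Uniformly in $x\in I^+$ and in admissible $\Psi$ with a given constant $C$,*
$$\mathbb E[Y_{a,b}(x)\Psi]=\mathbb E\int_{\mathcal D}K(x,w)\,\nabla\Psi(dw)+\mathbb E\int_{\mathcal D_0}\xi_x(y)\frac{\partial_yX(w)}N\,\nabla\Psi(dw)+O\big(\mathbb E\Psi^\sharp+N^{-D}\big).\tag{8.1}$$
*Here*
$$K(x,w):=\frac1\beta\log\frac{|x-y|+\eta_w+N^{-a}}{|x-y|+\eta_w+N^{-b}},$$
*and $\xi_x$ is a deterministic real function with*
$$|\xi_x(y)|\le C\min\Big\{L,\frac{N^{-a}}{|x-y|}\Big\},\qquad|\xi_x'(y)|\le CN^b,\qquad|\xi_x(x)|\le CN^{-a}.\tag{8.2}$$
*For $\beta$-ensembles, if $\Psi$ depends only on $X|_{\mathcal D_1}$, the scales may depend on $N$, provided $N^{-a}\le L^{-10}$ and $N^{-b'}\ge L^{10}/N$.*

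### 8.1. Computation of the limiting free energy

**Lemma 8.2.** *Let $0<a<b<1$.*

*(i) There is a constant $K_1\ge2$ such that $\mathbb P(\max_{I^+}|Y_{a,b}|>K_1L)\le N^{-2}$ for large $N$.*

*(ii) For $\tau\in\mathbb R$ and $\varepsilon>0$, there is an event $\Omega$, holding w.h.p., such that for large $N$ and all $x\in I^+$,*
$$\mathbb E\big[e^{\gamma_cX_1(x)+\tau Y_{a,b}(x)};\Omega\big]\le N^{1+(b-a)(\tau\mu+\tau^2/(2\beta))+\varepsilon}.$$

We also need the following form of Theorem 5.3. Passing between the real axis and the half-plane through the Poisson kernel is a device used by Bourgade, Lopatto and Zeitouni (2025).

**Lemma 8.3.** *For $\varepsilon>0$, w.h.p., $\max_{I^+}X_1\le(\mu+\varepsilon)L$ and $Z\ge N^{\gamma(\mu-\varepsilon)-1}$.*

*Proof of Lemma 8.3.* We may assume $\varepsilon<\mu$. Let $\varepsilon':=\varepsilon/6$. By Theorem 5.1 and an integration by parts,
$$|X_1(y)|\le\|\Delta\|_\infty\int_{-3}^3\frac{dt}{|y+i/N-t|}\prec1 .$$
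With (4.3), this gives $\sup_{\mathbb R}X\le N^{1/2}$ w.h.p. By Theorem 5.3, w.h.p. $X\le(\mu+\varepsilon')L$ on a fixed neighborhood of $I^+$.

Now $X_1(x)$ is the average of $X$ against the Poisson kernel at $x+i/N$. This kernel is bounded by $N/\pi$, and it has mass $O(1/N)$ outside any fixed neighborhood of $x$. The first claim follows.

Apply Theorem 5.3 on a fixed interval in the interior of $I$. With (4.3), we find w.h.p. a point $x_0$ there with $X_1(x_0)\ge(\mu-\varepsilon')L-C_0$. Let $p_0$ be the Poisson mass, seen from $x_0+i/N$, of the set $\{y\in I:X(y)<(\mu-\varepsilon)L\}$. Then
$$X_1(x_0)\le(\mu+\varepsilon')L-p_0\,\varepsilon L+o(1),$$
so $p_0\le1/2$. The rest of $I$ has Poisson mass at least $1/\pi$, hence length at least $1/N$. This proves the second claim. ∎

*Proof of Lemma 8.2.*

**Step 1: a differential equation.** Take scales $0<a_0<\dots<a_k<1$ with $k\le3$, and set
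$$Y_j:=Y_{a_{j-1},a_j}(x),\qquad v_j:=\frac{(a_j-a_{j-1})L}\beta,\qquad U:=X_1(x)-\sum_jY_j .$$
Let $\phi\equiv1$. For Wigner matrices we also allow $\phi(u)=(e^{-2u}+N^{-K_0})^{-1}$, with $K_0$ fixed. For $\beta$-ensembles we also allow the $N$-dependent extreme scales given by $N^{-a_0}=L^{-10}$ and $N^{-a_k}=L^{10}/N$.

For $t\in\mathbb R^k$, define
$$\Psi_t:=\phi(U)\prod_{j=1}^k\operatorname{sech}\big(\sqrt L\,(Y_j-t_j)\big),\qquad\Phi(t):=\mathbb E\Psi_t .$$
The first three derivatives of $\log\phi$ and of $\log\operatorname{sech}$ are bounded. So $\Psi_t$ is admissible, with majorant $C\sqrt L\,\Psi_t$.

Apply (8.1) to $Y_j$, with $b'=a_k$. For $c\in\{a_0,\dots,a_k,1\}$,
$$K(x,x+iN^{-c})=v_j\mathbf 1_{\{c\ge a_j\}}+O(1).$$
Adding a constant to $X_c(x)$ for all these $c\ge a_j$ shifts $Y_j$ by that constant, and leaves $U$ and the other increments unchanged. So the first term of (8.1) is $-v_j\partial_{t_j}\Phi+O(\sqrt L\,\Phi)$.

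The second term of (8.1) is absent if $\phi\equiv1$. Otherwise it involves only $w=x+i/N$, where $\xi_x(x)\partial_yX(w)/N\prec N^{-a_0}$ by (8.2) and (4.2). Finally, the exponential decay of $\operatorname{sech}$ gives $|Y_j-t_j|\Psi_t\le C\sqrt L\,\Psi_t+N^{-D}$. Therefore, uniformly in $t$ and $x$,
$$\partial_{t_j}\Phi=-\frac{t_j}{v_j}\Phi+O\big(L^{-1/2}\Phi+N^{-D}\big).\tag{8.3}$$

Put $\hat\Phi(t):=\Phi(t)\exp(\sum_jt_j^2/(2v_j))$. For fixed $K$, Gronwall's lemma applied in each coordinate gives
$$\hat\Phi(t)\le N^{o(1)}\big(\hat\Phi(t')+1\big),\qquad t,t'\in[-KL,KL]^k.\tag{8.4}$$

**Step 2: proof of (i).** Take $k=1$, $\phi\equiv1$ and $K\ge2/\beta$. From (8.4) with $t'=0$, we get $\Phi(\pm KL)\le N^{-\beta K^2/2+o(1)}$. For $|t|\ge KL$, (8.3) gives $d\Phi/d|t|\le-\Phi+O(N^{-D})$, so the same bound holds for all such $t$.

By (4.2), $|Y_1|\le2NL$, and $Y_1$ is $4N^2$-Lipschitz in $x$. A union bound over grids of mesh $L^{-1/2}$ in $t$ and $N^{-2}$ in $x$ proves (i) when $K$ is large. The argument also covers windows with one of the $N$-dependent endpoints of Step 1.

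**Step 3: proof of (ii).** Take $k=3$, $a_1=a$ and $a_2=b$, and put $\theta:=1-(a_3-a_0)$. Let $\Omega$ be the event that $\max_{I^+}|Y_j|\le K_1L$ for $j=1,2,3$, together with one further condition given below. We claim that, for $t\in[-K_1L,K_1L]^3$,
$$\mathbb E\Big[e^{\gamma_cU};\ \Omega,\ \max_j|Y_j-t_j|\le L^{-1/2}\Big]\le N^{2\theta/\beta+o(1)}\,e^{-\sum_jt_j^2/(2v_j)}.\tag{8.5}$$

*For $\beta$-ensembles*, use the $N$-dependent scales, so that $\theta=o(1)$. The further condition is $\max_{I^+}U\le L^{4/5}$, which holds w.h.p. by Lemma B.2. Then (8.5) follows from (8.4) with $\phi\equiv1$ and $t'=0$.

*For Wigner matrices*, fix $a_0$ and $a_3$ with $\theta$ small. The further condition is $\max_{I^+}X_1\le2L$, which holds w.h.p. by Lemma 8.3. Choose $K_0$ so that $e^{2U}\le N^{K_0}$ on $\Omega$. Since $\gamma_c\le2$, on $\Omega$ we have
$$e^{\gamma_cU}\le1+e^{2U}\le1+2\phi(U).$$
The term $1$ is treated as above. For the term $\phi(U)$, use (8.4) with $t'=(2v_j)_j$. The bounds $\phi(u)\le e^{2u}$ and $\operatorname{sech}(\sqrt L\,r)\le2e^{2r}$, followed by Lemma B.1, give
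$$\hat\Phi(t')\le8\,e^{-2\sum_jv_j}\,\mathbb E e^{2X_1(x)}\le CN^{2\theta/\beta}.$$
This proves (8.5).

Let $(\tau_1,\tau_2,\tau_3):=(\gamma_c,\gamma_c+\tau,\gamma_c)$, so that $\gamma_cX_1+\tau Y_{a,b}=\gamma_cU+\sum_j\tau_jY_j$. Cover the cube by $L^{O(1)}$ boxes as in (8.5), and use $\tau_jt_j-t_j^2/(2v_j)\le\tau_j^2v_j/2$. The expectation in (ii) is then at most
$$N^{2\theta/\beta+o(1)}\exp\Big(\sum_j\tau_j^2v_j/2\Big).$$
Since $\gamma_c^2=2\beta$, this is the required bound when $\theta$ is small enough. ∎

*Proof of Theorem 6.1.* Write $e^{\gamma X_1}\le e^{(\gamma-\gamma_c)\max_{I^+}X_1}e^{\gamma_cX_1}$. Lemma 8.2(ii), Lemma 8.3 and Markov's inequality bound the perturbed partition function. For any deterministic sets $J=J_N\subseteq I^+$ and any $\varepsilon'>0$, w.h.p.,
$$\int_Je^{\gamma X_1+\tau Y_{a,b}}\,dx\le|J|\,N^{\gamma\mu-1+(b-a)(\tau\mu+\tau^2/(2\beta))+\varepsilon'}.\tag{8.6}$$
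By (4.3), $X\le X_1+C_0$. The case $\tau=0$ and Lemma 8.3 therefore give the free energy.

Now take $\tau=\pm\beta\varepsilon$ and apply the exponential Chebyshev inequality under $\mathcal G$. W.h.p.,
$$\mathcal G\big(|Y_{a,b}/L-(b-a)\mu|>\varepsilon\big)\le N^{-\beta\varepsilon^2/2+O(\varepsilon')}.$$
Choosing $\varepsilon'$ small completes the proof. ∎

### 8.2. The Gibbs measure near the boundary and near the zeros

For $\delta\in(0,1)$, let $\mathcal G_*$ be the probability measure on $I$ with density proportional to $e^{\gamma X_{1+\delta}}$.

**Lemma 8.4.** *(i) If $J_N\subseteq I$ is deterministic and $|J_N|\le N^{-c}$ for some $c>0$, then $\mathcal G(J_N)\to0$ in probability.*

*(ii) The total variation distance between $\mathcal G$ and $\mathcal G_*$ tends to $0$ in probability.*

*Proof.* Part (i) follows from (8.6) with $\tau=0$ and Lemma 8.3.

For (ii), put $\eta_*:=N^{-1-\delta}$, $r:=N^{-1-\delta/2}$ and $r':=N^{-1-\delta/8}$. Let $T$ be the set of points of $I$ within distance $r$ of some $\lambda_j$. For $y\in I\setminus T$, (4.3) and the bound $\log(1+u)\le u$ give
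$$-C_0N^{-\delta}\le X_{1+\delta}(y)-X(y)\le\sum_j\frac{\eta_*^2}{(y-\lambda_j)^2+r^2}=\frac{N\eta_*^2}{r}\,\mathrm{Im}\,S(y+ir)\prec N^{-\delta}.$$

On $T$, both fields are at most $X_1+C_0$. By (4.2) and Theorem 5.1, w.o.p. $X_1$ varies by $o(1)$ over distances $r'$. Also, the number of zeros in any interval of length $2r'$ is $\prec1$. Summing over the zeros within distance $r$ of $I$, we get w.o.p.
$$\int_Te^{\gamma X_1}\le\frac{Cr}{r'}\sum_j\int_{|y-\lambda_j|\le r'}e^{\gamma X_1}\le N^{-\delta/4}\int_{I^+}e^{\gamma X_1}.$$
The right-hand side is $o(Z)$ in probability, by (8.6) and Lemma 8.3. Thus $Z^{-1}\int_I|e^{\gamma X_{1+\delta}}-e^{\gamma X}|\to0$ in probability. ∎

### 8.3. An adaptation of the Bovier–Kurkova technique

**Proposition 8.5.** *Let $0<a<b<1$ and $k(q):=\int_a^b\mathbf 1_{\{r<q\}}dr$. Let $F=F_N:I^s\to\mathbb R$ be deterministic and uniformly bounded, with Lipschitz constant $O(N^{1/2})$. Then*
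$$\mathbb E\mathcal G^{\times(s+1)}\Big[F\cdot\Big(\sum_{l=1}^sk(q_{1,l})-s\,k(q_{1,s+1})-\zeta(b-a)\Big)\Big]\longrightarrow0 .\tag{8.7}$$

*Proof.* Take $\delta=a/10$ and $b'=b$. By Lemma 8.4(ii), it suffices to prove (8.7) for $\mathcal G_*$. Write $\langle\cdot\rangle$ for the average over replicas from $\mathcal G_*$, and $p$ for the density of $\mathcal G_*$. Let $I_0$ be the set of points of $I$ at distance at least $N^{-a/2}$ from its endpoints. By Lemma 8.4, $\mathbb E\mathcal G_*(I\setminus I_0)\to0$.

For $x\in I_0$, define
$$\Psi_x:=p(x)\int_{I^{s-1}}F(x,x^2,\dots,x^s)\prod_{l=2}^sp(x^l)\,dx^l .$$
A density whose logarithm is $\Lambda$-Lipschitz on $I$ is at most $C(1+\Lambda)$. Hence (4.2) gives $p\le N^C$ always, and $\max_Ip\prec N^{1+\delta}$. It follows that $\Psi_x$ is admissible with majorant $Cp(x)$, whose integral over $x$ is bounded.

With $x^1=x$ held fixed and $w^l:=x^l+iN^{-1-\delta}$, the derivative is
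$$\nabla\Psi_x=\gamma\,p(x)\Big\langle F\cdot\Big(\sum_{l=1}^s\delta_{w^l}-s\,\delta_{w^{s+1}}\Big)\Big\rangle .$$
We apply (8.1) to $\Psi_x$ and integrate over $x\in I_0$.

The translation term of (8.1) is negligible. Indeed, the contribution of $l=1$ contains the factor $\xi_x(x)X_{1+\delta}'(x)/N\prec N^{\delta-a}$. For $l\ge2$, we use $\gamma X_{1+\delta}'\,p=p'$ and integrate by parts in $y=x^l$:
$$\frac1N\int_I\xi_x\,F\,p'\,dy=\frac1N\big[\xi_x\,F\,p\big]_{\partial I}-\frac1N\int_I\partial_y(\xi_xF)\,p\,dy .$$
By (8.2) and $x\in I_0$, the boundary term is $\prec N^{\delta-a/2}$. The last integral contributes $O(N^{b-1}+LN^{-1/2})$.

Since $K(x^1,w^l)=\frac L\beta k(q_{1,l})+O(1)$, we obtain
$$\mathbb E\big\langle\mathbf 1_{I_0}(x^1)\,Y_{a,b}(x^1)\,F\big\rangle=\frac{\gamma L}\beta\,\mathbb E\Big\langle F\cdot\Big(\sum_{l=1}^sk(q_{1,l})-s\,k(q_{1,s+1})\Big)\Big\rangle+o(L).$$
Theorem 6.1, Lemma 8.4, Lemma 8.2(i) and the bound $|Y_{a,b}|\le2NL$ show that the left-hand side equals $(b-a)\mu L\,\mathbb E\langle F\rangle+o(L)$. Divide by $\gamma L/\beta$ and use $\beta\mu/\gamma=\zeta$. ∎

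### 8.4. Computation of the limiting two-overlap distribution

*Proof of Theorem 6.2.* Take $s=1$ and $F\equiv1$ in (8.7). Since $q_{1,1}=1$,
$$\int_a^b\mathbb E\mathcal G^{\times2}(q_{1,2}\le r)\,dr\longrightarrow\zeta(b-a)\qquad\text{for all }0<a<b<1 .$$
The integrand is non-decreasing in $r$. Comparing its value at a given $r\in(0,1)$ with its averages on either side of $r$ shows that it tends to $\zeta$. ∎

### 8.5. Proof of the extended Ghirlanda–Guerra identities

*Proof of Theorem 6.3.* Set
$$e_{l,l'}:=\mathbf 1_{\{q_{l,l'}>1/2\}},\qquad\tilde e_{l,l'}:=\big(1-N^{1/2}|x^l-x^{l'}|\big)_+ .$$
By Theorem 6.2, the differences $q_{l,l'}-e_{l,l'}$, $\tilde e_{l,l'}-e_{l,l'}$ and $k(q_{l,l'})-(b-a)e_{l,l'}$ all tend to $0$ in probability.

We may therefore replace $h$ by a function of the $e_{l,l'}$, which is a multilinear polynomial. Let $F$ be the same polynomial in the $\tilde e_{l,l'}$. Proposition 8.5 applies to $F$, and gives
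$$\mathbb E\mathcal G^{\times(s+1)}[e_{1,s+1}h]=\frac{1-\zeta}s\,\mathbb E\mathcal G^{\times s}[h]+\frac1s\sum_{l=2}^s\mathbb E\mathcal G^{\times s}[e_{1,l}h]+o(1).$$
As $\mathbb E\mathcal G^{\times2}[e_{1,2}]\to1-\zeta$, this is the desired identity with $e$ in place of $g(q)$. The identity is trivial for constant $g$. Finally, $g(q)-g(0)-(g(1)-g(0))e\to0$ in probability, so linearity concludes the proof. ∎

## Appendix A. Covariance estimates

We prove Proposition 8.1. The tools are the loop equation of Johansson (1998) and the cumulant expansion of Khorunzhy, Khoruzhenko and Pastur (1996). He and Knowles (2017) applied the latter to mesoscopic statistics. Here the observable may also depend on scales below $1/N$.

Let $z=x+i\eta$ with $N^{-b}\le\eta\le N^{-a}$, and define
$$T(z,w):=\frac1N\sum_j\frac1{\lambda_j-z}\,\mathrm{Re}\frac1{\lambda_j-w}=\frac12\sum_{w'\in\{w,\bar w\}}\frac{S(z)-S(w')}{z-w'}.$$
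We restrict expectations to the event that all the $\lambda_j$ lie in $[-3,3]$. Restricting a polynomially bounded quantity to an event that holds w.o.p. costs $O(N^{-D})$, and we do so without further comment.

**Lemma A.1.** *For admissible $\Psi$,*
$$\mathbb E\Big[\Big(NS(z)^2+\big(\tfrac2\beta-1\big)S'(z)+\sum_j\frac{V'(\lambda_j)}{\lambda_j-z}\Big)\Psi\Big]=\frac2\beta\,\mathbb E\int T(z,w)\,\nabla\Psi(dw)+\mathcal R,\tag{A.1}$$
*where $\mathcal R=O(N^{-D})$ for $\beta$-ensembles, and $\mathcal R=O(N^{4\delta}\eta^{-1/2}\,\mathbb E\Psi^\sharp+N^{-D})$ for Wigner matrices.*

*Proof for $\beta$-ensembles.* Let $\chi$ be smooth and compactly supported, with $\chi=1$ on $[-3,3]$. Let $P$ be the joint density. Then
$$\sum_j\int\partial_{\lambda_j}\Big(\frac{\chi(\lambda_j)}{\lambda_j-z}\,\Psi P\Big)\,d\lambda=0 .$$
After symmetrizing the pair interaction, every term is $P$ times a polynomially bounded quantity. On the event where all the $\chi(\lambda_j)$ equal $1$, use
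$$\sum_{j\ne l}\frac1{(\lambda_j-z)(\lambda_j-\lambda_l)}=-\frac{N^2S^2-NS'}2,\qquad\partial_{\lambda_j}\Psi=\int\mathrm{Re}\frac1{\lambda_j-w}\,\nabla\Psi(dw).$$
Dividing by $\beta N/2$ gives (A.1). ∎

*Proof for Wigner matrices.* Write $H=\sum_\alpha h_\alpha B_\alpha$ with independent real variables $h_\alpha$. The matrices $B_\alpha$ are the $E_{jj}$, the $E_{jl}+E_{lj}$ for $j<l$, and, if $\beta=2$, the $i(E_{jl}-E_{lj})$ for $j<l$. Put $G:=G(z)$ and $f_\alpha:=\mathrm{Tr}(B_\alpha G)\Psi$. Then
$$\sum_j\frac{V'(\lambda_j)}{\lambda_j-z}\,\Psi=\mathrm{Tr}(HG)\Psi=\sum_\alpha h_\alpha f_\alpha .$$
Taylor's formula in $h_\alpha$ gives
$$\mathbb E[h_\alpha f_\alpha]=\mathbb Eh_\alpha^2\;\mathbb E\,\partial_\alpha f_\alpha+\tfrac12\,\mathbb Eh_\alpha^3\;\mathbb E\,\partial_\alpha^2f_\alpha+O\Big(\mathbb E\big[(h_\alpha^4+N^{-2})\sup|\partial_\alpha^3f_\alpha|\big]\Big).\tag{A.2}$$
The supremum is over values of the coordinate $\alpha$ in $[-|h_\alpha|,|h_\alpha|]$.

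*Bounds on the derivatives.* The function $\eta\mapsto\eta\,|\langle u,G(y+i\eta)u\rangle|$ is non-decreasing, because $|\partial_\eta\langle u,Gu\rangle|\le\mathrm{Im}\langle u,Gu\rangle/\eta$. Theorem 5.2(i) and polarization therefore give, for deterministic unit vectors,
$$\langle u,G(w)v\rangle\prec N^\delta,\qquad w\in\mathcal D .\tag{A.3}$$
We have $h_\alpha\prec N^{-1/2}$. By the resolvent identity, the entrywise bounds $G(w)_{jl}\prec N^\delta$ and $G(z)_{jl}\prec1$ persist when the coordinate $\alpha$ varies as in (A.2).

Now $\partial_\alpha X(w)=\mathrm{Re}\,\mathrm{Tr}(B_\alpha G(w))$, so $\partial_\alpha^kX(w)\prec N^{k\delta}$ for $1\le k\le3$. In particular, w.o.p. $X$ moves by less than $1/L$ on $\mathcal D$ during this variation. Admissibility then yields
$$\partial_\alpha^k\Psi\prec N^{k\delta}\Psi^\sharp,\qquad\partial_\alpha^kf_\alpha\prec N^{k\delta}\Psi^\sharp,\qquad k\le3 .$$
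Thus the remainders in (A.2) sum to $O(N^{4\delta}\mathbb E\Psi^\sharp+N^{-D})$.

*Second-order terms.* The off-diagonal variances are $1/(\beta N)$. Replacing the diagonal variances by $2/(\beta N)$ creates an error $\prec N^\delta\Psi^\sharp$. With these variances, direct summation gives
$$\sum_\alpha\mathbb Eh_\alpha^2\;\partial_\alpha f_\alpha=-\Big(NS^2+\big(\tfrac2\beta-1\big)S'\Big)\Psi+\frac2\beta\int T(z,w)\,\nabla\Psi(dw).$$

*Third-order terms.* We have $\mathbb Eh_\alpha^3=O(N^{-3/2})$, so the diagonal indices contribute $\prec N^{2\delta-1/2}\Psi^\sharp$. For off-diagonal $\alpha$, we have $\mathrm{Tr}B_\alpha=\mathrm{Tr}B_\alpha^3=0$ and $\mathrm{Tr}B_\alpha^2=2$. Also
$$\partial_\alpha^2f_\alpha=2\,\mathrm{Tr}[(B_\alpha G)^3]\,\Psi-2\,\mathrm{Tr}[(B_\alpha G)^2]\,\partial_\alpha\Psi+\mathrm{Tr}[B_\alpha G]\,\partial_\alpha^2\Psi .$$
Theorem 5.2(i) then gives
$$\partial_\alpha^2f_\alpha+4m(z)^2\,\partial_\alpha\Psi\prec N^{2\delta}(N\eta)^{-1/2}\,\Psi^\sharp .$$
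After multiplication by $\mathbb Eh_\alpha^3$ and summation, these errors are $\prec N^{2\delta}\eta^{-1/2}\Psi^\sharp$.

It remains to bound $\sum_\alpha\mathbb Eh_\alpha^3\,\partial_\alpha\Psi=\int\mathrm{Re}\,\mathrm{Tr}(AG(w))\,\nabla\Psi(dw)$, where $A:=\sum_\alpha\mathbb Eh_\alpha^3\,B_\alpha$ and the sums are over off-diagonal indices. The matrix $A$ is deterministic, with rows of norm $O(1/N)$. Applying (A.3) to each row gives $\mathrm{Tr}(AG(w))\prec N^\delta$. ∎

*Proof of Proposition 8.1.* Put $R(z):=V'(z)+2m(z)$. The equilibrium measure satisfies
$$m(z)^2+\int\frac{V'(y)\rho(y)}{y-z}\,dy=0,\qquad R(z)=2\pi i\rho(x)+O(\eta).$$
Moreover, $\rho$ is bounded below on $I^+$, and $m$ is Lipschitz on $I^++i(0,1]$.

Let $\Delta_*:=1+\|\Delta\|_\infty$. The function $y\mapsto(V'(y)-V'(z))/(y-z)$ has a bounded derivative on $[-3,3]$. Together with (4.1), this shows that the bracket on the left of (A.1) equals
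$$R(z)\,N(S-m)(z)+O\Big(\Delta_*+\frac{\Delta_*^2}{N\eta^2}\Big).\tag{A.4}$$

Let $T_0$ be defined like $T$, with $m$ in place of $S$. For $w\in\mathcal D_1$, an integration by parts against $\Delta$ gives
$$T-T_0=O\Big(\frac{\Delta_*}{N\eta\,\eta_w}\Big).\tag{A.5}$$
For $w\in\mathcal D_0$ and $w'\in\{w,\bar w\}$, we have $(z-w')^{-1}=(z-y)^{-1}+O(\eta_w/\eta^2)$. By (4.1) and (4.2),
$$T-T_0=\frac{\partial_yX(w)}{N(z-y)}+O\Big(\frac{\Delta_*}{N\eta^2}\Big).\tag{A.6}$$
Finally, the Lipschitz property of $m$ gives $(m(z)-m(w))/(z-w)=O(1)$ and $m(z)-m(\bar w)=R(z)+O(|z-\bar w|)$. Hence
$$\frac{T_0(z,w)}{R(z)}=\frac1{2(z-\bar w)}+O(1).\tag{A.7}$$

By (4.1), $Y_{a,b}(x)=-\mathrm{Im}\int_{N^{-b}}^{N^{-a}}N(S-m)(x+i\eta)\,d\eta$. So we divide (A.1) by $R(z)$ and apply $-\mathrm{Im}\int d\eta$. The main term in (A.7) produces the kernel
$$\frac1\beta\int_{N^{-b}}^{N^{-a}}\frac{\eta+\eta_w}{(x-y)^2+(\eta+\eta_w)^2}\,d\eta=K(x,w)+O(1).$$
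The main term in (A.6) produces the translation term, with
$$\xi_x(y):=-\frac2\beta\,\mathrm{Im}\int_{N^{-b}}^{N^{-a}}\frac{d\eta}{R(z)(z-y)} .$$
The first two bounds in (8.2) are immediate. The third holds because $R(z)(z-x)=-2\pi\rho(x)\eta+O(\eta^2)$ is real to leading order.

The errors in (A.4)–(A.6) integrate to $O(\Delta_*^2(N^{-a}+LN^{b'-1}))\Psi^\sharp$. By Theorem 5.1, this is $o(1)\Psi^\sharp$ w.o.p., also for the $N$-dependent scales in the statement. The term $\mathcal R$ integrates to $O(N^{4\delta-a/2}\mathbb E\Psi^\sharp+N^{-D})$, and $4\delta<a/2$. This proves (8.1). ∎

## Appendix B. Technical lemmas

The generating function in the next proof is due to Götze and Kösters (2009) and Kösters (2008). We derive it again in order to allow any diagonal variance.

**Lemma B.1.** *For Wigner matrices, $\mathbb Ee^{2X_1(x)}\le CN^{2/\beta}$ uniformly in $|x|\le2$.*

*Proof.* Let $A_n$ be the $n\times n$ matrix with the unnormalized entries of Definition 1.1, and put $d_n:=\mathbb E|\det(\omega-A_n)|^2$. Expand $\det(\omega-A_n)\det(\bar\omega-A_n)$ over pairs of permutations.

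Since the entries are centered, a cycle of length at least $3$ in one permutation must occur in the other, possibly reversed. On the remaining indices both permutations are involutions, so their transpositions form alternating paths and cycles. The connected components contribute to the exponential generating function in $u$ as follows.

- A path with an odd number $k$ of vertices contributes $|\omega|^2u^k$. For $k=1$, there is an additional term given by the diagonal variance times $u$.
- A path with an even number $k$ of vertices contributes $-\mathrm{Re}(\omega^2)u^k$.
- An alternating cycle of even length $k\ge4$ contributes $u^k/k$. For $k=2$, the contribution is the off-diagonal fourth absolute moment times $u^2/2$.
- A shared cycle of length $k\ge3$ contributes $(2/\beta)u^k/k$, since equal orientations contribute only when $\beta=1$.

Take $\omega=\sqrt N(x+i/N)$. For constants $c_1,c_2$ depending only on the entry laws, the exponential formula gives
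$$\sum_{n\ge0}d_n\frac{u^n}{n!}=\frac{\exp\Big(Nx^2\frac u{1+u}+\frac{u}{N(1-u)}+c_1u+c_2u^2\Big)}{(1-u)^{1/2+2/\beta}(1+u)^{1/2}} .$$
On the circle $|u|=1-1/N$, we have $\mathrm{Re}\frac u{1+u}\le\frac12$ and $|u/(N(1-u))|\le1$. Cauchy's formula gives $d_N\le C\,N!\,e^{Nx^2/2}N^{2/\beta-1/2}$. By Stirling's formula,
$$\mathbb E|\det(x+i/N-H)|^2=N^{-N}d_N\le CN^{2/\beta}e^{N(x^2/2-1)}.$$
To conclude, note that $2\int\log|x+i/N-y|\,\rho(y)\,dy\ge2\int\log|x-y|\,\rho(y)\,dy=x^2/2-1$. ∎

**Lemma B.2.** *For $\beta$-ensembles, w.h.p.,*
$$\max_{x\in I^+}\Big(|X(x+iL^{-10})|+|X_1(x)-X(x+iL^{10}/N)|\Big)\le L^{4/5}.$$

*Proof.* By (4.1), Theorem 5.2(ii) and Minkowski's inequality, the second difference has $L^p(\mathbb P)$-norm at most $C\sqrt L\log L$ for $p=L$. It is therefore at most $L^{3/4}$ w.o.p., for each $x$. A grid of mesh $N^{-2}$ and (4.2) give uniformity in $x$.

For the first term, integrate $\nabla X$ horizontally from $i\tilde\eta$ to $x+i\tilde\eta$, and then vertically down to $x+iL^{-10}$. With $p=\log L$, the $L^p(\mathbb P)$-norm of $X(x+iL^{-10})-X(i\tilde\eta)$ is $O((\log L)^{3/2})$. The probability that this difference exceeds $L^{3/4}$ in modulus is thus smaller than every power of $L$. A grid of mesh $L^{-13}$ suffices, by (4.2) and $\|\Delta\|_\infty\le L^2$. Since $X(i\tilde\eta)$ is tight, the lemma follows. ∎
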